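\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Procedural Mixtures and Ordered Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
  \citet{rom25} showed that the von Neumann--Morgenstern axioms
  characterize the Shannon and Tsallis entropies once mixing an
  element with itself is allowed to change it. This paper gives a
  short proof of that theorem, including its uniqueness part. When
  every element carries a mass, mixing becomes addition, and
  differences of equal mass form an ordered group. Continuity makes
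  the group Archimedean, so its elements are real numbers, and
  rescaling mass acts on them by a power. Two identities on the
  positive integers then determine the entropy term. The only outside
  result used is H\"older's theorem on ordered groups.

  \medskip\noindent{\sc Keywords:} Decision theory, procedural mixture
  sets, entropy, associativity, ordered groups
\end{abstract}

\section{Introduction}
Most characterizations of entropy begin with a numerical function and
prescribe how it decomposes. The procedural mixture theorem of
\citet{rom25} begins with an ordering. It takes the mixture sets of
\citet{hm53}, keeps the mixture operation associative, and drops the
requirement that a mixture of $a$ with $a$ is as good as $a$. Weak
order, continuity, and independence then yield a weighted sum of
utilities plus a multiple of the \citet{shannon48} or
\citet{tsallis88} entropy.

The original proof rests on two substantial results. A representation
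theorem for quasi-separable preferences on connected product spaces
\citep{qr18} supplies an additive utility. The solution of a
generalized fundamental equation of information \citep{ekn87} supplies
the entropy. Between them, a further argument shows that the additive
components are affine in utility.

We prove the theorem under the same assumptions without any of these
three steps. The idea is to stop normalizing mixture weights. If each
element is given a positive mass, the associativity axiom says that
addition is associative, and independence says that addition respects
the order. Differences of equal mass therefore form an ordered group.
A comparison of two neighboring mixture paths shows that this group is
Archimedean, hence a group of real numbers. Utility is the difference
between an element and a fixed reference element. It is additive and
affine by construction, and what remains is a short calculation with
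integers.

Section \ref{sec:example} illustrates the construction with choice
probabilities. Section \ref{sec:axioms} states the axioms and the
theorem. Section \ref{sec:literature} compares the argument with
earlier work, and Section \ref{sec:conclusion} closes the discussion.
The complete proof is in Appendix \ref{sec:proof}.

\section{Introductory Example}\label{sec:example}
In the leading example of \citet{rom25}, a traveler picks an airplane,
a bus, or a car with probabilities $1/5$, $1/5$, and $3/5$. In the
\citet{luce59} model these probabilities come from weights, say
$(1,1,3)$. A list of weights $w=(w_1,\ldots,w_n)$ records both a total
mass $t=\sum_i w_i$ and a vector of probabilities $w/t$. Lists are
easier to combine than probabilities. To add the airplane to a choice
between bus and car, we join $(1)$ to $(1,3)$, and no weight has to be
recomputed.

Suppose that decisions are ranked by the Shannon entropy ($r=1$) or
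the Tsallis entropy ($r\neq1$) of their probabilities, which we denote
by $U(w/t)$. For $t>0$ put
\begin{equation}\label{eq:ell}
  \ell_r(t)=
  \begin{cases}
    t\ln t, & r=1,\\[2pt]
    \dfrac{t^r-t}{r-1}, & r\neq1.
  \end{cases}
\end{equation}
Then
\[
  \Phi(w)\equiv-\sum_i\ell_r(w_i)=t^r\,U(w/t)-\ell_r(t)
\]
is additive when lists are joined, and it ranks lists of equal mass as
$U$ does.

Two features of $\Phi$ guide the proof. First, the term $\ell_r(t)$
cancels in a difference of two lists of equal mass. Multiplying all
weights by $s$ thus multiplies such a difference by $s^r$. Second, $n$
options of weight one have the same mass as one option of weight $n$,
and the difference between these two lists is $\ell_r(n)$. So the
exponent can be read from rescaling and the entropy from splitting
into equal parts. The proof recovers both from the ordering alone.

\section{Procedural Mixtures}\label{sec:axioms}
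The definitions and axioms in this section are those of \citet{rom25}.
Throughout, $\succsim$ is a binary relation on a set $\mathscr{S}$,
with symmetric part $\sim$ and asymmetric part $\succ$.

\begin{definition}[Procedural Mixture Set]
  Let $\oplus$ assign an element $\mu a\oplus(1-\mu)b$ of
  $\mathscr{S}$ to all $a,b\in\mathscr{S}$ and $\mu\in[0,1]$. We call
  $\langle\mathscr{S},\oplus,\sim\rangle$ a procedural mixture set if
  $\sim$ is an equivalence relation and, for all $a,b,c\in\mathscr{S}$,
  \begin{align}
    1a\oplus0b&\sim a,\label{eq:conn}\\
    \mu a\oplus(1-\mu)b&\sim(1-\mu)b\oplus\mu a,\label{eq:comm}\\
    (1-\lambda)\Bigl[\tfrac{\mu}{1-\lambda}a\oplus
    \tfrac{\kappa}{1-\lambda}b\Bigr]\oplus\lambda c
    &\sim\mu a\oplus(1-\mu)\Bigl[\tfrac{\kappa}{1-\mu}b\oplus
    \tfrac{\lambda}{1-\mu}c\Bigr].\label{eq:assoc}
  \end{align}
  Here \eqref{eq:comm} holds for all $\mu\in[0,1]$, and
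  \eqref{eq:assoc} for all $\mu,\kappa,\lambda>0$ that sum to
  one.\footnote{The original definition also imposes \eqref{eq:assoc}
    with zero weights. We do not need those cases.}
\end{definition}
These conditions are called connectedness, commutativity, and
associativity. Reducibility, $\mu a\oplus(1-\mu)a\sim a$, is not
assumed.

\begin{definition}[Mixture Entropy]
  A mixture entropy representation of $\succsim$ consists of a
  function $U:\mathscr{S}\to\mathbb{R}$ and numbers $q\in\mathbb{R}$
  and $r>0$ such that $a\succsim b\Leftrightarrow U(a)\geq U(b)$ and
  \begin{equation}\label{eq:rep}
    U(\mu a\oplus(1-\mu)b)=\mu^rU(a)+(1-\mu)^rU(b)+q\,H_r(\mu)
  \end{equation}
  for all $a,b\in\mathscr{S}$ and $\mu\in[0,1]$. With $0\ln0=0$, the
  entropy term is
  \[
    H_r(\mu)=
    \begin{cases}
      -\mu\ln\mu-(1-\mu)\ln(1-\mu), & r=1,\\[2pt]
      \dfrac{1-\mu^r-(1-\mu)^r}{r-1}, & r\neq1.
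    \end{cases}
  \]
\end{definition}

\begin{axiom}[Weak Order]\label{ax:order}
  Any two elements are comparable under $\succsim$, and $\succsim$ is
  transitive.
\end{axiom}
\begin{axiom}[Continuity]\label{ax:cont}
  The weights $\mu$ with $\mu a\oplus(1-\mu)b\succsim c$ form a closed
  subset of $[0,1]$, and so do those with
  $c\succsim\mu a\oplus(1-\mu)b$, for all $a,b,c\in\mathscr{S}$.
\end{axiom}
\begin{axiom}[Independence]\label{ax:ind}
  The comparisons $a\succsim a'$ and
  $\mu a\oplus(1-\mu)b\succsim\mu a'\oplus(1-\mu)b$ are equivalent for
  all $a,a',b\in\mathscr{S}$ and $0<\mu<1$.
\end{axiom}

\begin{theorem}[\citealp{rom25}]\label{thm:main}
  On a procedural mixture set $\langle\mathscr{S},\oplus,\sim\rangle$,
  the following are equivalent.
  \begin{enumerate}
  \item $\succsim$ satisfies Axioms \ref{ax:order}--\ref{ax:ind}.
  \item $\succsim$ has a mixture entropy representation.
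  \end{enumerate}
  Moreover, if $a\succ b$ for some $a,b$, then any two such
  representations $(U,q,r)$ and $(U',q',r')$ satisfy
  \[
    r'=r,\qquad U'=\phi U+\psi,\qquad q'=\phi q+(r-1)\psi
  \]
  for some $\phi>0$ and $\psi\in\mathbb{R}$.
\end{theorem}

\begin{remark}
  For $r\neq1$, the original statement has $q'=\phi q+\psi$. That is
  the correct formula when $H_r$ is not divided by $r-1$, which is the
  convention at the end of the original proof. With $H_r$ as defined
  above, the factor $r-1$ is needed, and one formula covers all $r$.
\end{remark}

The ordered group in the proof is built from weak order and
independence alone. The next example shows what continuity adds.

\begin{example}
  Order $\mathscr{S}=\mathbb{R}^2$ lexicographically, fix $r_1,r_2>0$,
  and let the $i$th coordinate of $\mu a\oplus(1-\mu)b$ be
  $\mu^{r_i}a_i+(1-\mu)^{r_i}b_i$. This procedural mixture set
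  satisfies Axioms \ref{ax:order} and \ref{ax:ind}. Its group of
  differences of equal mass is the lexicographic plane, and rescaling
  acts with a separate exponent on each coordinate. Continuity
  excludes such examples by making the group Archimedean. This one
  property gives both a real-valued utility and a single exponent.
\end{example}

\section{Literature}\label{sec:literature}
We discuss in turn the existing proof of Theorem \ref{thm:main}, the
algebraic construction that replaces its first half, and the work on
entropy behind our last step.

\subsection{The Procedural Mixture Theorem}
The theorem is due to \citet{rom25}, with an earlier version in
\citet{rom19}. We know of no proof from another source. The 2025 proof
shows that $\mathscr{S}$ is connected in the order topology, verifies
a coseparability condition, and applies \citet{qr18}. It then uses the
uniqueness of additive representations to obtain affine components,
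solves a Cauchy equation for their slopes, and appeals to
\citet{ekn87} for the remaining term.

That route needs mixing to be jointly continuous in the weight and the
two elements, whereas Axiom \ref{ax:cont} concerns the weight only.
The passage from one to the other takes a single sentence there, but
it calls for some care. Mixing with equal weights is bisymmetric and
strictly increasing, and \citet{kiss26} shows that such operations can
be discontinuous when reducibility (there called reflexivity) fails.
Our proof puts no topology on $\mathscr{S}$ and uses Axiom
\ref{ax:cont} only in Lemma \ref{lem:paths}.

\subsection{Cones and Ordered Groups}
Embedding mixtures in a linear structure goes back to \citet{stone49}
and \citet{hausner54}; see also \citet{mongin01}. Attaching a mass to
each element is the standard way to turn a barycentric algebra into a
cone \citep[see][]{kp17}. Scaled and combined states also underlie the
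order-theoretic approach to thermodynamic entropy of \citet{ly99}. In
these settings, two copies of an element are equivalent to one copy of
twice the mass. We keep the construction but give up this law, so that
rescaling is an automorphism distinct from repeated addition.

The use of the theorem of \citet{holder01} to obtain a numerical scale
is classical in measurement theory \citep{klst71}. Our contribution is
to apply it to procedural mixtures. The step that makes this possible
is Lemma \ref{lem:paths}, which yields both the Archimedean property
and the continuity of the entropy term.

\subsection{Functional Equations for Entropy}
The ideas in Lemma \ref{lem:entropy} are classical, and we prove it in
full to keep the argument self-contained. The reduction to uniform
distributions comes from \citet{shannon48} and \citet{faddeev56}. For
$r\neq1$, evaluating a product in both orders is the device of
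\citet{daroczy70}. For $r=1$, we bound an additive arithmetic function
by removing one binary digit at a time. Digit expansions serve a
similar purpose in \citet{renyi61}, and the role of boundedness was
studied by \citet{diderrich75}. \citet{ad75} give a general account.

\section{Conclusion}\label{sec:conclusion}
Once weights are left unnormalized, each part of the mixture entropy
representation has a direct source. Associativity and independence
give an ordered group, and continuity places it in the real line. The
exponent $r$ describes how rescaling acts on this group. The entropy
term measures the difference between splitting an element and leaving
it whole. Uniqueness holds because an Archimedean group has only one
real scale, up to the choice of unit.

\appendix
\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
A totally ordered abelian group is \emph{Archimedean} if for all $x>0$
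and $y$ there is a positive integer $n$ with $y\leq nx$. We use
\emph{H\"older's theorem} \citep[see][ch.~2]{klst71}: such a group has
a strictly increasing additive map into $\mathbb{R}$, and this map is
unique up to a positive factor.\footnote{The proof is short. Fix
  $x>0$ and define integers $k_n(y)$ by
  $k_n(y)x\leq ny<(k_n(y)+1)x$. Since $k_n(y)/n<(k_m(y)+1)/m$ for all
  $m,n$, the intervals $[k_n(y)/n,(k_n(y)+1)/n]$ share exactly one
  point $\iota(y)$. The map $\iota$ is additive because
  $k_n(y+z)-k_n(y)-k_n(z)\in\{0,1\}$. If $y>0$, then some
  $k_n(y)\geq1$, so $\iota(y)>0$. Applying any strictly increasing
  additive map $\Phi$ to the defining inequalities gives
  $\Phi=\Phi(x)\iota$.}

The axioms are necessary because $U$ is real-valued and the right side
of \eqref{eq:rep} is continuous in $\mu$ and, for $\mu>0$, strictly
increasing in $U(a)$. For sufficiency, assume the axioms. If all
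elements are indifferent, take $U=0$, $q=0$, and $r=1$. From now on,
suppose that some preference is strict.

Consider pairs $[t,a]$ of a \emph{mass} $t>0$ and an element
$a\in\mathscr{S}$, and write $[a]$ for $[1,a]$. Identify $[t,a]$ with
$[t,b]$ if $a\sim b$, and write $[t,a]>[t,b]$ if $a\succ b$. Define
\begin{equation}\label{eq:sum}
  [s,a]+[t,b]=\Bigl[s+t,\ \tfrac{s}{s+t}a\oplus\tfrac{t}{s+t}b\Bigr].
\end{equation}
By independence and commutativity, this sum is well defined, and for
pairs $u,v,w$ with $u,v$ of equal mass,
\begin{equation}\label{eq:cancel}
  u\geq v\quad\Leftrightarrow\quad u+w\geq v+w.
\end{equation}

\begin{lemma}\label{lem:group}
  The pairs embed in an abelian group $G$. The differences
  $[t,a]-[t,b]$ form a totally ordered subgroup $K$, in which
  $[t,a]-[t,b]>0$ if and only if $a\succ b$. For $s>0$, the map
  $[t,a]\mapsto[st,a]$ extends to an automorphism $T_s$ of $G$ that
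  preserves $K$ and its order, and $T_sT_t=T_{st}$.
\end{lemma}
\begin{proof}
  Addition is commutative by \eqref{eq:comm}, associative by
  \eqref{eq:assoc}, and cancellative by \eqref{eq:cancel}. The pairs
  therefore embed in their group $G$ of formal differences. Masses
  add, so $K$ is a subgroup. The set $P$ of differences $u-v$ with
  $u>v$ does not contain $0$, is closed under addition by
  \eqref{eq:cancel}, and satisfies $K=P\cup\{0\}\cup(-P)$ by
  completeness. Declaring $P$ to be the positive elements gives the
  stated order. The last claim holds because rescaling both masses in
  \eqref{eq:sum} leaves the mixture weights unchanged.
\end{proof}

Put $T_0=0$. By \eqref{eq:sum}, and by \eqref{eq:conn} and
\eqref{eq:comm} at the endpoints,
\begin{equation}\label{eq:mix}
  [\mu a\oplus(1-\mu)b]=T_\mu[a]+T_{1-\mu}[b]
  \qquad\text{for all }\mu\in[0,1].
\end{equation}

\begin{lemma}\label{lem:paths}
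  Let $a\succ b$ and $x=[a]-[b]$.
  \begin{enumerate}
  \item[(i)] $T_tx<x$ for $0<t<1$.
  \item[(ii)] Let $c\in\mathscr{S}$ and
    $\gamma(\mu)=[\mu b\oplus(1-\mu)c]$. For each $\mu\in(0,1]$, we
    have $|\gamma(\nu)-\gamma(\mu)|<x$ for all $\nu\in(0,1]$ close
    enough to $\mu$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Axioms \ref{ax:order} and \ref{ax:cont}, a strict preference
  between a mixture and a fixed element survives small changes of the
  weight.

  (i) The weights at which $\mu a\oplus(1-\mu)b$ is strictly above
  $b$, and those at which it is strictly below $a$, form two nonempty
  open sets that cover $[0,1]$. These sets must meet, so
  $a\succ d\succ b$ for some $d$. For all small $\varepsilon>0$, it
  follows that
  \[
    \varepsilon b\oplus(1-\varepsilon)a\ \succ\ d\ \succ\
    \varepsilon a\oplus(1-\varepsilon)b.
  \]
  By \eqref{eq:mix}, $T_{1-\varepsilon}x>T_\varepsilon x$, that is,
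  $T_{\varepsilon/(1-\varepsilon)}x<x$. Hence $T_sx<x$ for all small
  $s>0$. If $T_tx\geq x$ for some $t\in(0,1)$, iteration gives
  $T_{t^n}x\geq x$ for every $n$, a contradiction.

  (ii) Since $\mu a\oplus(1-\mu)c\succ\mu b\oplus(1-\mu)c$, we may
  change the weight on either side. For $\nu$ near $\mu$,
  \[
    \mu a\oplus(1-\mu)c\succ\nu b\oplus(1-\nu)c
    \quad\text{and}\quad
    \nu a\oplus(1-\nu)c\succ\mu b\oplus(1-\mu)c.
  \]
  By \eqref{eq:mix}, these say that $\gamma(\nu)-\gamma(\mu)<T_\mu x$
  and $\gamma(\mu)-\gamma(\nu)<T_\nu x$. Both bounds are at most $x$
  by (i).
\end{proof}

\begin{lemma}\label{lem:arch}
  $K$ is Archimedean.
\end{lemma}
\begin{proof}
  Let $x,y\in K$ with $x>0$. Adding the same pair to both terms of a
  difference raises their mass by any desired amount. For large $t$ we
  can thus write $x=T_t([a]-[b])$ and $y=T_{t/2}([c]-[d])$. After
  applying $T_{1/t}$, we may assume $t=1$.

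  Let $N$ be the subgroup of all $z\in K$ such that $|z|\leq nx$ for
  some integer $n$. By Lemma \ref{lem:paths}(ii), the coset
  $\gamma(\mu)+N$ is locally constant on the interval $(0,1]$, hence
  constant. Comparing $\mu=\frac12$ with $\mu=1$ gives
  $[\frac12b\oplus\frac12c]-[b]\in N$. The same holds with $d$ in
  place of $c$. By \eqref{eq:mix}, the difference of these two
  elements is $y$, so $y\in N$.
\end{proof}

By H\"older's theorem, we may regard $K$ as a nonzero subgroup of
$\mathbb{R}$. By its uniqueness part, $T_t$ acts on $K$ as
multiplication by a number $A(t)>0$. We have $A(st)=A(s)A(t)$, and
$A(t)<1$ for $t<1$ by Lemma \ref{lem:paths}(i). So
$z\mapsto\ln A(\exp z)$ is additive and strictly increasing on
$\mathbb{R}$, and therefore linear. That is, for some $r>0$,
\begin{equation}\label{eq:power}
  T_tx=t^rx\qquad\text{for all }x\in K\text{ and }t\geq0.
\end{equation}
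Fix $e\in\mathscr{S}$ and define
\[
  U(a)=[a]-[e],\qquad h(\mu)=U(\mu e\oplus(1-\mu)e).
\]
By Lemma \ref{lem:group}, $U$ represents $\succsim$. Substituting
$[a]=U(a)+[e]$ and $[b]=U(b)+[e]$ in \eqref{eq:mix} and using
\eqref{eq:power} gives
\begin{equation}\label{eq:almost}
  U(\mu a\oplus(1-\mu)b)=\mu^rU(a)+(1-\mu)^rU(b)+h(\mu).
\end{equation}
It remains to identify $h$.

\begin{lemma}\label{lem:hcont}
  $h$ is continuous on $[0,1]$.
\end{lemma}
\begin{proof}
  Let $\varepsilon>0$. There are $a,b$ with $0<U(a)-U(b)<\varepsilon$:
  by \eqref{eq:almost}, it suffices to mix two strictly ranked
  elements with $e$, giving each the same small weight. Apply Lemma
  \ref{lem:paths}(ii) to $a,b$ and $c=e$. Here
  $\gamma(\mu)-[e]=\mu^rU(b)+h(\mu)$, so
  $\limsup_{\nu\to\mu}|h(\nu)-h(\mu)|\leq\varepsilon$ for
  $\mu\in(0,1]$. Thus $h$ is continuous on $(0,1]$, and also at $0$
  because $h(\mu)=h(1-\mu)$.
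\end{proof}

\begin{lemma}\label{lem:entropy}
  $h=qH_r$ for some $q\in\mathbb{R}$.
\end{lemma}
\begin{proof}
  For a positive integer $n$, let $n[e]$ be the sum of $n$ copies of
  $[e]$, and put $F(n)=n[e]-[n,e]\in K$. We have
  $F(m+n)-F(m)-F(n)=[m,e]+[n,e]-[m+n,e]$ and $F(mn)=mF(n)+T_nF(m)$. By
  \eqref{eq:mix} and \eqref{eq:power}, the pair $(f,g)=(F,h)$
  therefore satisfies
  \begin{align}
    f(m+n)-f(m)-f(n)&=(m+n)^r\,g\Bigl(\frac{m}{m+n}\Bigr),
    \label{eq:add}\\
    f(mn)&=mf(n)+n^rf(m).\label{eq:mult}
  \end{align}
  So does $(f,g)=(\ell_r,H_r)$, with $\ell_r$ from \eqref{eq:ell}, by
  direct substitution. Set $q=F(2)/\ell_r(2)$, $f=F-q\ell_r$, and
  $g=h-qH_r$. Then both identities hold and $f(1)=f(2)=0$. We show
  that $f=0$.

  Using \eqref{eq:mult} in both orders gives $2f(n)=f(2n)=2^rf(n)$.
  This settles the case $r\neq1$.

  Let $r=1$. Then $f$ vanishes on the powers of two. With
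  $M=\max|g|$, which is finite by Lemma \ref{lem:hcont}, we claim that
  $|f(n)|\leq2Mn$. If $n$ is not a power of two, write $n=2^k+j$ with
  $0<j<n/2$. By \eqref{eq:add} and induction,
  \[
    |f(n)|\leq|f(j)|+Mn\leq2Mj+Mn\leq2Mn.
  \]
  But \eqref{eq:mult} gives $f(n^k)/n^k=kf(n)/n$ for every $k$. The
  left side is bounded in $k$, so $f(n)=0$.

  In both cases, \eqref{eq:add} shows that $g$ vanishes at all
  rational weights in $(0,1)$. By Lemma \ref{lem:hcont}, $g=0$.
\end{proof}

Equation \eqref{eq:almost} is now \eqref{eq:rep}, which proves
sufficiency.

For uniqueness, let $(U',q',r')$ be any mixture entropy
representation, and define
\[
  \Phi([t,a])=t^{r'}U'(a)-q'\ell_{r'}(t).
\]
Identity \eqref{eq:add} holds for $(\ell_{r'},H_{r'})$, with exponent
$r'$, at all positive real arguments. Together with \eqref{eq:rep},
this shows that $\Phi$ is additive on pairs. It thus extends to an
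additive map on $G$, which is strictly increasing on $K$. By
H\"older's theorem, $\Phi$ acts on $K$ as multiplication by some
$\phi>0$. Evaluating it at $[t,a]-[t,b]$ gives
\[
  t^{r'}\bigl(U'(a)-U'(b)\bigr)=\phi\,t^r\bigl(U(a)-U(b)\bigr)
  \qquad\text{for all }t>0\text{ and }a,b\in\mathscr{S}.
\]
Taking $t=1$ yields $U'=\phi U+\psi$ for a constant $\psi$, and taking
$a\succ b$ then yields $r'=r$. Hence any two representations have the
same exponent and are positive affine transformations of each other.
For any two of them, substituting $U'=\phi U+\psi$ in \eqref{eq:rep}
and using $1-\mu^r-(1-\mu)^r=(r-1)H_r(\mu)$ gives
$q'=\phi q+(r-1)\psi$. \qed

\end{document}
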